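# Normal Covers in Arbitrary Products of σ-partition-complete Spaces

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every normal cover of an arbitrary product of regular σ-partition-complete spaces belongs to $\lambda m\Pi\mu_i$, where the $\mu_i$ are supercomplete pre-uniformities on the factors. Hohti, Hušek and Pelant obtained this for countable products. They also stated that $m$ can be omitted for arbitrarily many partition-complete paracompact factors. We show that this statement is false, and we characterize by a game the classes, closed under sums, for which it holds. When the finite subproducts are perfectly normal, we give a concrete necessary and sufficient condition for each individual product.

AMS Subject Classification: Primary 54B10, 54E15, Secondary 54D20, 91A44.

## 1. Introduction.

The locally fine coreflection $\lambda$ of Ginsburg and Isbell [4] closes a filter of covers under repeated subdivision. For a product, one asks which covers can be built in this way from covers of the factors. Pelant [16] proved that in any product of complete metric spaces all normal covers can, and Hušek and Pelant [11] obtained related extension theorems. For countable products, one can ask for all open covers. This was achieved for C-scattered factors in [8], for Čech-scattered factors in [9], and, in the language of locales, for partition-complete factors by Plewe [18].

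Hohti, Hušek and Pelant [7] state two further theorems. The first ([7], Theorem 6.4) says that every open cover of a *countable* product of regular σ-partition-complete spaces belongs to $\lambda m\Pi\mu_i$. Here $m$ is their metric-fine modification of a pre-uniformity, which permits subdivision by countable closed covers. The second ([7], Theorem 7.5) says that every normal cover of an *arbitrary* product of partition-complete supercomplete uniform spaces belongs to $\lambda\Pi\mu_i$.

We extend the first theorem to all index sets. The second turns out to be false, and we determine when its conclusion holds. The obstruction is the failure of the following weak form of countable tightness. A space satisfies **(T)** at a point $z$ if, whenever $O$ is open and $z\in\overline O$, no family $(V_\xi:\xi<\omega_1)$ of neighbourhoods of $z$ is locally finite at all points of $O$. The space satisfies (T) if it does so at every point.

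The same condition governs a question from dimension theory. Call a cover of a product *rectangular* if it has a σ-locally finite refinement by basic open sets with cozero sides. Such refinements go back to Pasynkov [15], and were studied for infinite products by Filippov [3] and Yajima [21], [22]. Countable tightness is a familiar hypothesis in that subject and in the theory of Σ-products; see Tanaka [19] for Čech-scattered factors. Our counterexample turns a directed cover of a non-paracompact space into a second factor. This device is known from the construction of non-rectangular products (cf. Hoshina and Morita [10], Ohta [14]).

The main results are as follows.

**Theorem A (Theorem 4.2):** *Let $(X_i:i\in I)$ be any family of regular σ-partition-complete spaces with supercomplete pre-uniformities $\mu_i$. Then every normal cover of $\Pi X_i$ belongs to $\lambda m\Pi\mu_i$. If all but countably many factors are compact, then so does every open cover.*

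**Theorem B (Theorem 5.1):** *There is a paracompact partition-complete space $S$ such that some partition of $S\times\mathbb N^{\omega_1}$ into two clopen sets is not in the locally fine coreflection of the product of the fine uniformities.*

**Theorem C (Corollary 6.2):** *Let $\mathcal K$ be a class of paracompact partition-complete spaces, closed under topological sums. The conclusion of [7, Theorem 7.5] holds for all products of members of $\mathcal K$ if, and only if, Player I has no winning strategy in the game $\Gamma$ of Section 6 on any infinite product of members of $\mathcal K$.*

**Theorem D (Theorems 7.3 and 8.2):** *Let the $X_i$ be paracompact and σ-partition-complete, with supercomplete uniformities $\mu_i$. Suppose that either all finite subproducts satisfy (T), or all but countably many factors are compact. Then every normal cover of $\Pi X_i$ is rectangular. If the factors are partition-complete, then every normal cover belongs to $\lambda\Pi\mu_i$. When the finite subproducts are perfectly normal, the supposition is also necessary for each of these conclusions.*

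Our proofs use no result of [7].

## 2. Preliminaries.

All factors are non-empty regular $T_1$ spaces, and $\mathbb N=\{0,1,\dots\}$. We write $X=\Pi_{i\in I}X_i$, and $\pi_F:X\to X_F=\Pi_{i\in F}X_i$ for the projections. A *box* is a non-empty set $B=\Pi B(i)$ whose *support* $I(B)=\{i:B(i)\ne X_i\}$ is finite. It is a *cozero box* if its sides $B(i)$ are cozero sets. For a finite partial function $q$, the box of all its extensions is denoted by $[q]$.

A cover $\mathcal V$ is *normal* if there is a continuous pseudometric $d$ such that every set of $d$-diameter at most $1$ lies in a member of $\mathcal V$. We call such a $d$ *subordinate* to $\mathcal V$.

**Pre-uniformities.** A pre-uniformity $\nu$ is a filter of covers under refinement. It is *locally fine* if
$$\{U\cap V:U\in\mathcal U,\ V\in\mathcal V_U\}\in\nu$$
whenever $\mathcal U$ and all the $\mathcal V_U$ belong to $\nu$. The least locally fine pre-uniformity containing $\mu$ is $\lambda\mu$. A cover $\mathcal V$ is *$\nu$-uniform on* a set $P$ if the trace on $P$ of some member of $\nu$ refines $\mathcal V$.

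As in [7, Section 5], $m\mu$ consists of the covers that are $\mu$-uniform on each member of some countable closed cover. (See Remark 5.2 for the relation to Hager's coreflection.) We call $\mu$ *supercomplete* if $\lambda\mu$ contains all open covers. This includes both the supercomplete pre-uniformities of [7] and the supercomplete uniformities of [12].

Let $\Lambda=\Lambda(X)$ be the least locally fine pre-uniformity containing $\pi_i^{-1}\mathcal U$ for every $i$ and every open cover $\mathcal U$ of $X_i$. Let $\Lambda_\sigma$ be the least one that also contains all countable closed covers of $X$. We call the product *λ-fine* if $\Lambda$ contains every normal cover.

If $\nu$ is locally fine on $X$ and $p:X\to Z$ is a map, then $\{\mathcal U:p^{-1}\mathcal U\in\nu\}$ is a locally fine pre-uniformity on $Z$. Consequently $\pi_F^{-1}$ carries $\Lambda(X_F)$ into $\Lambda(X)$, and likewise for $\Lambda_\sigma$. For the same reason, supercomplete $\mu_i$ satisfy
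$$\Lambda\subset\lambda\Pi\mu_i,\qquad \Lambda_\sigma\subset\lambda m\Pi\mu_i. \tag{1}$$
If the $\mu_i$ are compatible supercomplete uniformities, they have bases of open covers, and so $\Lambda=\lambda\Pi\mu_i$.

**Stacks.** A *stack* on $X$ is a family $\mathcal L$ of non-empty subsets which contains $X$ and is closed under supersets. A cover $\mathcal W$ *splits* $\mathcal L$ if for each $P\in\mathcal L$ there is $W\in\mathcal W$ with $P\cap W\in\mathcal L$. A pre-uniformity splits $\mathcal L$ if all its members do. A point $z\in X_F$ is *critical* for $P$ if $P\cap\pi_F^{-1}V\in\mathcal L$ for every neighbourhood $V$ of $z$.

**Lemma 2.1:**

1) *The covers that split a stack $\mathcal L$ form a locally fine pre-uniformity, and each of them has a member in $\mathcal L$.*

2) *Let $\nu$ be locally fine and let $\mathcal V\notin\nu$ be a cover. The sets on which $\mathcal V$ is not $\nu$-uniform form a stack $\mathcal L(\mathcal V,\nu)$, and $\nu$ splits it.*

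3) *Suppose that $\pi_F^{-1}\mathcal U$ splits $\mathcal L$ for every open cover $\mathcal U$ of $X_F$. Then the critical points of any $P\in\mathcal L$ in $X_F$ form a non-empty closed subset of $\overline{\pi_FP}$.*

**Proof.** For 1), split first by $\mathcal U$ and then by the appropriate $\mathcal V_U$. Taking $P=X$ gives a member in $\mathcal L$.

For 2), let $\mathcal W\in\nu$, and suppose that for each $W\in\mathcal W$ the trace of some $\mathcal U_W\in\nu$ on $P\cap W$ refines $\mathcal V$. Then the cover $\{W\cap U:W\in\mathcal W,\ U\in\mathcal U_W\}$ shows that $\mathcal V$ is $\nu$-uniform on $P$.

For 3), the non-critical points form the union of the open sets $V$ with $P\cap\pi_F^{-1}V\notin\mathcal L$. These sets include $X_F\setminus\overline{\pi_FP}$, and by hypothesis they do not cover $X_F$. □

## 3. Partition-completeness and critical points.

A sequence of covers is *complete* if every filter containing a member of each cover has a cluster point. A *left-open partition* is a well-ordered partition whose initial segments have open unions. A space is *partition-complete* if it has a complete sequence $(\mathcal P_k)$ of left-open partitions ([13], [20]). The compatibility usually required between successive partitions can be arranged by taking lexicographically ordered meets, and we shall not need it.

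A space is *σ-partition-complete* if it has a countable cover by closed partition-complete subspaces. Čech-complete spaces are partition-complete: well-order each cover in a complete sequence of open covers, and take successive differences.

The next two lemmas are standard in substance (cf. [13], [20]).

**Lemma 3.1:** *Let $(\mathcal U_k)$ be a complete sequence of covers, and let $(A_n)$ be a decreasing sequence of non-empty closed sets. Suppose that for each $k$ some $A_n$ lies in a member of $\mathcal U_k$. Then $L=\bigcap A_n$ is non-empty and compact, and every open $W\supset L$ contains some $A_n$.*

**Proof.** Every ultrafilter containing all the $A_n$ converges, necessarily to a point of $L$. Thus $L$ is non-empty and compact. If no $A_n$ lay in $W$, an ultrafilter containing all the $A_n\setminus W$ would converge to a point of $L\setminus W$. □

In a partition-complete space, define an open neighbourhood $R_n(z)$ of $z$ as follows. For each $k\le n$, take the union of the members of $\mathcal P_k$ up to and including the one containing $z$. Then intersect these $n+1$ sets.

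**Lemma 3.2:** *If $z_{n+1}\in R_n(z_n)$ for all large $n$, then $(z_n)$ converges along every free ultrafilter on $\mathbb N$.*

**Proof.** For fixed $k$, the position of the member of $\mathcal P_k$ containing $z_n$ is eventually non-increasing, hence eventually constant. So the image ultrafilter contains a member of each $\mathcal P_k$. □

We need the countable product theorems of [18] and [7, Section 6] in a form which applies to any stack and allows additional compact factors.

**Lemma 3.3:** *Let the $X_i$ be σ-partition-complete, all but countably many being compact. If $\Lambda_\sigma$ splits the stack $\mathcal L$, then some point of $X$ has all its neighbourhoods in $\mathcal L$. For partition-complete factors, it suffices that $\Lambda$ split $\mathcal L$.*

**Proof.** For $P\in\mathcal L$, let $A(P,i)$ be the set of its critical points in $X_i$. This set decreases when $P$ does.

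Let $X_i$ be non-compact. We can shrink $P$ within $\mathcal L$ so that $\pi_iP$ lies in a closed partition-complete set $C_i$; in the partition-complete case take $C_i=X_i$. Given a left-open partition of $C_i$, let $H$ be its first member meeting $A(P,i)$, and pick $z\in H\cap A(P,i)$. Choose an open $V\ni z$ such that $\overline V$ meets no member later than $H$. Then $P'=P\cap\pi_i^{-1}V$ belongs to $\mathcal L$, and
$$A(P',i)\subset A(P,i)\cap\overline V\subset H.$$

We choose $C_i$ once for each non-compact factor, and treat in this way every partition in a complete sequence for $C_i$. There are countably many steps, so they can be arranged to give a decreasing sequence $(P_n)$ in $\mathcal L$. By Lemma 3.1, each $L_i=\bigcap_nA(P_n,i)$ is non-empty and compact, and every neighbourhood of $L_i$ contains some $A(P_n,i)$. For compact factors this holds automatically. Put $L=\Pi L_i$.

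Every open box $W\supset L$ belongs to $\mathcal L$. Indeed, choose $n$ with $A(P_n,i)\subset W(i)$ for all $i\in I(W)$. Any $P\in\mathcal L$ contained in $P_n$ has a critical point in $W(i)$, so $P\cap\pi_i^{-1}W(i)\in\mathcal L$. Apply this successively to the indices in $I(W)$.

Suppose that the conclusion fails. Then $L$ is covered by finitely many open boxes $B_1,\dots,B_r\notin\mathcal L$. Let $F$ be the union of their supports. For $i\in F$ and $y\in L_i$, let $U_{i,y}$ be the intersection of those $B_l(i)$ which contain $y$. Choose an open box $W\supset L$, with support in $F$, such that $\overline{W(i)}\subset\bigcup_yU_{i,y}$ for $i\in F$.

Split $W$ successively by the inverse images of the open covers
$$\{U_{i,y}:y\in L_i\}\cup\{X_i\setminus\overline{W(i)}\},\qquad i\in F.$$
We obtain a point $x\in L$ with $\bigcap_{i\in F}\pi_i^{-1}U_{i,x(i)}\in\mathcal L$. This box lies in any $B_l$ containing $x$, a contradiction. □

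**Corollary 3.4:** *For factors as in Lemma 3.3, every open cover of $X$ belongs to $\Lambda_\sigma$. If they are partition-complete, it belongs to $\Lambda$.*

**Proof.** Otherwise apply Lemma 3.3 to $\mathcal L(\mathcal V,\Lambda_\sigma)$, respectively $\mathcal L(\mathcal V,\Lambda)$. This stack contains no member of the given cover $\mathcal V$. □

## 4. Arbitrary products of σ-partition-complete spaces.

The following lemma passes from finite products to arbitrary ones, and it uses no completeness. Like Pelant's argument [16], it rests on the fact that two boxes can be disjoint only because of a coordinate in both supports. The counting resembles the bound on the depth of a decision tree in terms of the size of certificates (cf. [1]).

**Lemma 4.1:** *Let $\nu$ be a locally fine pre-uniformity on $X$ containing $\pi_F^{-1}\mathcal U$ for every finite $F$ and every open cover $\mathcal U$ of $X_F$. For each normal cover $\mathcal V$ there is an increasing open cover $(O_k:k\in\mathbb N)$ of $X$ such that $\mathcal V$ is $\nu$-uniform on every $\overline{O_k}$.*

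**Proof.** Let $d$ be subordinate to $\mathcal V$. Call an open box *small* if its diameter is at most $1/3$. Let $O_k$ be the union of the small boxes $B$ with $|I(B)|\le k$. These sets increase and cover $X$.

Suppose that $\mathcal V$ is not $\nu$-uniform on $\overline{O_k}$. Put $\mathcal L=\mathcal L(\mathcal V,\nu)$, $P_0=\overline{O_k}$ and $F_0=\emptyset$. Suppose that $P_j\in\mathcal L$ and a finite set $F_j$ are given. The projections of the small boxes form an open cover of $X_{F_j}$. Hence there is a small box $W_j$ with
$$P_{j+1}=P_j\cap\pi_{F_j}^{-1}\pi_{F_j}W_j\in\mathcal L.$$
Put $F_{j+1}=F_j\cup I(W_j)$. After $2k+1$ steps we have $P_{2k+1}=\overline{O_k}\cap Q$, where
$$Q=\bigcap_{j=0}^{2k}\pi_{F_j}^{-1}\pi_{F_j}W_j$$
is open.

Let $x,x'\in O_k\cap Q$. Choose small boxes $B\ni x$ and $B'\ni x'$ whose supports have at most $k$ elements each. The $2k+1$ sets $F_{j+1}\setminus F_j$ are pairwise disjoint, so one of them misses $I(B)\cup I(B')$. For this $j$, the boxes $B$ and $W_j$ meet in every coordinate:

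- for $i\in F_j$, both sides contain $x(i)$;
- for $i\in F_{j+1}\setminus F_j$, we have $B(i)=X_i$;
- for $i\notin F_{j+1}$, we have $W_j(i)=X_i$.

Similarly $B'$ meets $W_j$. Therefore $d(x,x')\le1$.

As $Q$ is open, $P_{2k+1}\subset\overline{O_k\cap Q}$. So $P_{2k+1}$ has diameter at most $1$ and lies in a member of $\mathcal V$. This contradicts $P_{2k+1}\in\mathcal L$. □

**Theorem 4.2:** *Let $(X_i:i\in I)$ be any family of regular σ-partition-complete spaces with supercomplete pre-uniformities $\mu_i$. Then every normal cover of $X$ belongs to $\lambda m\Pi\mu_i$. If all but countably many factors are compact, then so does every open cover.*

**Proof.** By Corollary 3.4 for the finite subproducts, Lemma 4.1 applies with $\nu=\Lambda_\sigma$. A normal cover is therefore $\Lambda_\sigma$-uniform on each member of the cover $\{\overline{O_k}\}\in\Lambda_\sigma$. By local fineness it belongs to $\Lambda_\sigma$. Now use (1). The second statement follows directly from Corollary 3.4 and (1). □

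**Remark 4.3:** For partition-complete factors, Lemma 4.1 applies with $\nu=\Lambda$. Thus a single countable closed cover suffices, and the interiors of its members cover $X$.

The restriction to normal covers is necessary. In $\mathbb N^{\omega_1}$, the covers having a countable subcover form a locally fine pre-uniformity containing $m\Pi\mu_i$. The open cover by the sets $\{y:y(\xi)=y(\eta)\}$, $\xi\ne\eta$, has no countable subcover.

## 5. The operation $m$ cannot be omitted.

Let $\Sigma$ be the set of finite subsets of $\omega_1$, and let $S=\Sigma\cup\{\infty\}$. The points of $\Sigma$ are isolated, and the basic neighbourhoods of $\infty$ are
$$V_e=\{\infty\}\cup\{s\in\Sigma:s\supset e\},\qquad e\in\Sigma.$$
This is a Hausdorff space with one non-isolated point, so it is paracompact. Its partition into singletons, with $\{\infty\}$ last, is left-open. Hence $S$ is partition-complete.

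**Theorem 5.1:** *The product of $S$ and $\omega_1$ copies of $\mathbb N$ has a partition into two clopen sets which is neither in $\Lambda$ nor rectangular. It also has a countable increasing clopen cover which is not in $\Lambda$.*

**Proof.** Define $f:S\times\mathbb N^{\omega_1}\to\mathbb N$ by $f(s,y)=|s|$ if $s\in\Sigma$ and $y$ is injective on $s$, and by $f=0$ at all other points.

For $s\in\Sigma$, the function is constant on $\{s\}\times[y\restriction s]$. Given $(\infty,y)$, choose $\xi\ne\eta$ with $y(\xi)=y(\eta)$, and put $e=\{\xi,\eta\}$. Then $f$ vanishes on $V_e\times[y\restriction e]$. Thus $f$ is continuous.

Let $\mathcal L$ consist of the supersets of the boxes $V_e\times[q]$, where $q$ is a finite *injective* partial function from $\omega_1$ to $\mathbb N$. The inverse image of an open cover of $S$ splits $\mathcal L$, because we can enlarge $e$. The inverse image of a cover of the $\xi$-th copy of $\mathbb N$ splits $\mathcal L$, because $q$ has an injective extension defined at $\xi$. By Lemma 2.1, every cover in $\Lambda$ has a member in $\mathcal L$.

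On each member of $\mathcal L$, the function $f$ takes the value $0$ and also arbitrarily large values. Hence neither $\mathcal V=\{\{f=0\},\{f>0\}\}$ nor $\{\{f\le n\}:n\in\mathbb N\}$ belongs to $\Lambda$.

Finally, consider any σ-locally finite cover by open boxes. The subspace $\{\infty\}\times\mathbb N^{\omega_1}$ satisfies the countable chain condition, so only countably many of the boxes meet it. Choose $y$ injective on the countable set of ordinals occurring in their supports. A box of the cover containing $(\infty,y)$ then belongs to $\mathcal L$. It therefore lies in no member of $\mathcal V$. □

The fine uniformities of $S$ and $\mathbb N$ are supercomplete, so this contradicts [7, Theorem 7.5]. The increasing cover contradicts the version for directed covers in [7, Remark 7.6].

The proof in [7] attaches products of decomposition trees to a Noetherian tree, and asserts that the successors of each element still form a uniform cover of it. In the decomposition tree of $S$, however, the successors of the root are $\{\infty\}$ and closed sets missing $\infty$. None of these is a neighbourhood of $\infty$.

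**Remark 5.2:** The metric-fine coreflection of a uniformity in the sense of Hager [5] is generated by the inverse images of open covers under uniformly continuous maps $p$ into metric spaces. For a product uniformity, these inverse images are rectangular. To see this, take for each $n$ a locally finite cover by cozero boxes whose $p$-images have diameter at most $2^{-n}$, and keep the boxes lying in a member of the given cover.

The rectangular covers form a locally fine pre-uniformity. Thus Theorem 5.1 shows that Theorem 4.2 would fail with Hager's coreflection in place of $m$. In uncountable products the two operations must be distinguished.

## 6. A game for λ-fine products.

The game $\Gamma(X)$ is played as follows. Player I begins with a non-empty open set $G_0\subset X$. In round $n$, Player II chooses an index $i$ and an open cover $\mathcal U$ of $X_i$. Player I answers with a non-empty open set
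$$G_{n+1}\subset G_n\cap\pi_i^{-1}U\quad\text{for some }U\in\mathcal U.$$
Player I wins if $\bigcap_n\overline{G_n}=\emptyset$.

The related games of Hohti and Plewe (see [6], [17]) test one given cover of the product. No such cover occurs in $\Gamma(X)$. Below, $X\times D^{\mathbb N}$ is regarded as the product of the $X_i$ and countably many copies of $D$.

**Theorem 6.1:** *Let the $X_i$ be completely regular, and suppose that $\Lambda(X_F)$ contains all open covers for each finite $F$. (This holds for partition-complete factors.) The following are equivalent:*

a) *$X\times D^{\mathbb N}$ is λ-fine for every discrete space $D$;*

b) *Player I has no winning strategy in $\Gamma(X)$.*

**Proof.** Suppose that $X'=X\times D^{\mathbb N}$ has a normal cover $\mathcal V\notin\Lambda(X')$. Every open cover of $X_F\times D^n$ belongs to $\Lambda$: partition $D^n$ into points, and use the hypothesis on each slice. So Lemma 4.1 applies to $X'$ with $\nu=\Lambda(X')$, and gives sets $O_n$. Let $\mathcal L=\mathcal L(\mathcal V,\Lambda(X'))$.

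Player I keeps an open box $B_n\subset X$ and a sequence $t_n\in D^n$ such that $B_n\times[t_n]\in\mathcal L$, starting with $B_0=X$. He plays the projection $G_n$ to $X$ of
$$(B_n\times[t_n])\setminus\overline{O_n}.$$
This open set is non-empty, since $\overline{O_n}\notin\mathcal L$. After the move $(i,\mathcal U)$, splitting gives a suitable $B_{n+1}=B_n\cap\pi_i^{-1}U$ and a suitable extension $t_{n+1}$ of $t_n$. The resulting $G_{n+1}$ is a legal answer.

Let $b=\bigcup t_n$ and $x\in X$. There are an open $W\ni x$ and an $n$ with $W\times[b\restriction n]\subset O_n$. Then $W\cap G_n=\emptyset$. So this strategy wins, and b) implies a).

Conversely, suppose that Player I has a winning strategy. Let $M$ be the set of possible moves $(i,\mathcal U)$ of Player II. For $t\in M^n$, let $G_t$ be the set played by Player I after the moves $t$. Let $\Phi$ be the set of continuous functions $X\to[0,1]$, and give $D=M\times\Phi$ the discrete topology. Write the points of $D^{\mathbb N}$ as pairs $(b,c)\in M^{\mathbb N}\times\Phi^{\mathbb N}$. Define continuous functions on $X\times D^{\mathbb N}$ by
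$$f_n(x,b,c)=\begin{cases}c_n(x)&\text{if $c_n$ vanishes outside }G_{b\restriction n},\\0&\text{otherwise.}\end{cases}$$
Given $(x,b,c)$, there is $k$ with $x\notin\overline{G_{b\restriction k}}$, since the strategy wins. All the $f_n$ with $n\ge k$ vanish at the points $(x',b',c')$ for which $x'\notin\overline{G_{b\restriction k}}$ and $b'\restriction k=b\restriction k$. Hence $f=\sum f_n$ is continuous.

Let $\mathcal L$ consist of the supersets of the sets $G_t\times[t,r]$, where $(t,r)\in M^n\times\Phi^n$ and $n\in\mathbb N$. The cover $\pi_i^{-1}\mathcal U$ splits $\mathcal L$: append the move $(i,\mathcal U)$ to $t$, and any function to $r$. The inverse images of covers of the copies of $D$ split $\mathcal L$ as well, since $(t,r)$ can be lengthened. Thus every cover in $\Lambda$ has a member in $\mathcal L$.

Given $(t,r)$ of length $n$, choose $x\in G_t$ and $g\in\Phi$ such that $g(x)=1$ and $g$ vanishes outside $G_t$. Take two points of $\{x\}\times[t,r]$ which differ only in that $c_n=g$ for one and $c_n=0$ for the other. Their $f$-values differ by $1$. So the normal cover by the inverse images under $f$ of the open intervals of length $1$ has no member in $\mathcal L$, and a) fails. □

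**Corollary 6.2:** *Let $\mathcal K$ be a class of completely regular partition-complete spaces, closed under topological sums. All products of members of $\mathcal K$ are λ-fine if, and only if, Player I has no winning strategy in $\Gamma(X)$ for any infinite product $X$ of members of $\mathcal K$.*

**Proof.** Finite products are λ-fine by Corollary 3.4. Sufficiency now follows by taking $D$ to be a point.

For necessity, choose distinct indices $i_n$, and combine $X_{i_n}$ with the $n$-th copy of $D$. The new factor $X_{i_n}\times D$ is a sum of copies of $X_{i_n}$, so it belongs to $\mathcal K$. Regrouping does not change $\Lambda$, because $\Lambda(X_{i_n}\times D)$ contains all open covers. Hence condition a) holds. □

## 7. Products satisfying condition (T).

Spaces of countable tightness satisfy (T), and so do spaces with the countable chain condition. Indeed, suppose that $O$, $z$ and $(V_\xi)$ violate (T). In either case $z$ lies in the closure of a countable union of open sets, each meeting only finitely many $V_\xi$. Some $V_\xi$ misses this union, which is absurd.

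Condition (T) also holds at $z$ if every uncountable family of neighbourhoods of $z$ has an infinite subfamily whose intersection is a neighbourhood. This covers P-spaces. It also covers finite products of subspaces of linearly ordered spaces, where each neighbourhood filter is generated by finitely many chains. For these, first pass to an uncountable subfamily bounded in the chains of countable cofinality, and then take any countably infinite part of it.

**Lemma 7.1:** *Suppose that (T) holds at $z$. Let $(U_s)$ be a family of open sets with $z\in\overline{\bigcup U_s}$, and let a finite set $e_s$ be given for each $s$. Then there is a countable set $J$ such that*
$$z\in\overline{\bigcup\{U_s:e_s\cap K=\emptyset\}}$$
*for every finite set $K$ disjoint from $J$.*

**Proof.** Otherwise, choose recursively pairwise disjoint finite sets $K_\xi$ and neighbourhoods $V_\xi$ of $z$, for $\xi<\omega_1$, such that $V_\xi$ misses every $U_s$ with $e_s\cap K_\xi=\emptyset$. Each $U_s$ meets at most $|e_s|$ of the $V_\xi$. This contradicts (T) for $O=\bigcup U_s$. □

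Compact spaces need not satisfy (T), as $\beta S$ shows. We therefore allow additional Čech-complete factors, on which no condition is imposed.

**Lemma 7.2:** *Let the $X_i$ be completely regular and σ-partition-complete, and let $I$ be the disjoint union of $I_1$ and $I_2$. Suppose that $X_F$ satisfies (T) for every finite $F\subset I_1$, and that $X_i$ is Čech-complete for $i\in I_2$. Let $d$ be a continuous pseudometric on $X$. Then every stack $\mathcal L$ split by $\Lambda_\sigma$ contains a cozero box of diameter at most $1$. For partition-complete factors, it suffices that $\Lambda$ split $\mathcal L$.*

**Proof.** Suppose that all cozero boxes in $\mathcal L$ have diameter greater than $1$. By Corollary 3.4 and Lemma 2.1, every member of $\mathcal L$ has critical points in every finite subproduct. Fix $a\in X$, and let $x^F$ denote the point equal to $x$ on $F$ and to $a$ elsewhere.

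We construct increasing finite sets $F_n$ and decreasing sets $P_n\in\mathcal L$, starting with $F_0=\emptyset$ and $P_0=X$. Write $E_n=F_n\cap I_1$. For $i\in E_n$, the set $\pi_iP_n$ will lie in a closed partition-complete set $C_i$, chosen when $i$ first appears. For $i\in I_2$, fix a complete sequence $(\mathcal U_{i,k})$ of open covers of $X_i$.

Given $F_n$ and $P_n$, take a critical point of $P_n$ in $X_{F_n}$, and extend it by $a$ to a point $x_n\in X$. Choose a cozero box $B_n\ni x_n$, with support in $F_n$, such that

1) $C_i\cap\overline{B_n(i)}\subset R_n(x_n(i))$ for $i\in E_n$, where $R_n$ is computed in $C_i$;

2) $\overline{B_n(i)}$ lies in a member of $\mathcal U_{i,k}$ for all $i\in F_n\cap I_2$ and $k\le n$;

3) $d(x^{F_n},x_n)\le2^{-n}$ for $x\in B_n$, and hence for $x\in\overline{B_n}$.

We shall choose $P_{n+1}\subset P_n\cap B_n$. Let $Q_n$ be the cozero box with sides $\bigcap_{k\le n}B_k(i)$ for $i\in I_2$ and $X_i$ for $i\in I_1$. Put
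$$G_n=\{x\in Q_n:d(x,x_n)>1/2\}.$$
Let $V$ be a cozero box in $X_{E_n}$ containing $\pi_{E_n}x_n$. By criticality, $P_n\cap B_n\cap\pi_{E_n}^{-1}V\in\mathcal L$. The larger set $Q_n\cap\pi_{E_n}^{-1}V$ is thus a cozero box in $\mathcal L$. It has diameter greater than $1$, so it meets $G_n$. Hence $\pi_{E_n}x_n\in\overline{\pi_{E_n}G_n}$.

Apply Lemma 7.1 to the open sets $\pi_{E_n}U$ and the finite sets $I(U)$, where $U$ ranges over the open boxes contained in $G_n$. We obtain a countable $J_n\subset I$ with the following property:

4) for every finite $K\subset I\setminus J_n$ and every neighbourhood $V$ of $\pi_{E_n}x_n$, there is an open box $U\subset G_n$ with $I(U)\cap K=\emptyset$ and $V\cap\pi_{E_n}U\ne\emptyset$.

Enumerate $J_n$. Obtain $F_{n+1}$ by adding to $F_n$ the first $n$ elements of each of $J_0,\dots,J_n$ (all of them, if there are fewer). Since $P_n\cap B_n\in\mathcal L$, splitting by countable closed covers gives $P_{n+1}$ and the new sets $C_i$. In the partition-complete case, take $C_i=X_i$ and $P_{n+1}=P_n\cap B_n$. This completes the construction.

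Put $J=\bigcup F_n$, so that $J_n\subset J$ for all $n$. Fix a free ultrafilter $u$ on $\mathbb N$. We define non-empty compact sets $L_i\subset X_i$, using the fact that $x_n(i)\in\overline{\pi_iP_n}$ for $i\in F_n$.

- For $i\in J\cap I_1$, condition 1) gives $x_{n+1}(i)\in R_n(x_n(i))$ for large $n$. By Lemma 3.2, $x_n(i)$ has a limit along $u$. Let $L_i$ consist of this limit.
- For $i\in J\cap I_2$, let $L_i=\bigcap_n\overline{Q_n(i)}$. By 2) and Lemma 3.1, each neighbourhood of $L_i$ contains $\overline{Q_n(i)}$, and hence $x_{n+1}(i)$, for all large $n$.
- For $i\notin J$, let $L_i=\{a(i)\}$.

The set $L=\Pi L_i$ lies in every $\overline{B_n}$. For each $y\in L$ we have $y^{F_n}\to y$, so 3) gives $d(x_n,y)\to0$. In particular, $L$ has diameter zero. Fix $y\in L$. By Wallace's theorem, the open ball of radius $1/4$ about $y$ contains an open box $W\supset L$.

Choose $n$ such that

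- $I(W)\cap J\subset F_n$ and $d(x_n,y)<1/4$;
- $x_n(i)\in W(i)$ for $i\in I(W)\cap J\cap I_1$;
- $Q_n(i)\subset W(i)$ for $i\in I(W)\cap J\cap I_2$.

This is possible because each of these finitely many requirements holds on a member of $u$.

Apply 4) with $K=I(W)\setminus J$ and $V=\pi_{E_n}W$. The resulting box $U$ meets $W$. Indeed, $U(i)=X_i$ for $i\in K$, the sides meet for $i\in E_n$, and $U(i)\subset Q_n(i)\subset W(i)$ for the remaining $i\in I(W)$. But a point of $U$ has distance greater than $1/2$ from $x_n$, whereas a point of $W$ has distance less than $1/2$. This is a contradiction. □

**Theorem 7.3:** *Let the $X_i$ be completely regular and σ-partition-complete. Suppose that they satisfy the hypothesis of Lemma 7.2, or that all but countably many are compact.*

1) *If the $X_i$ are partition-complete, then $X$ is λ-fine.*

2) *If the $X_i$ are paracompact, then every normal cover of $X$ is rectangular.*

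**Proof.** Let $\mathcal V$ be normal. By Lemma 7.2 or Lemma 3.3, every stack split by $\Lambda_\sigma$ contains a cozero box lying in a member of $\mathcal V$. In case 1), the same holds for every stack split by $\Lambda$. If $\mathcal V\notin\Lambda$, the stack $\mathcal L(\mathcal V,\Lambda)$ contradicts this. So 1) holds.

For 2), suppose that $\mathcal V$ is not rectangular. Let $\mathcal L$ consist of the sets that cannot be covered by a σ-locally finite family of cozero boxes of $X$, each lying in a member of $\mathcal V$. This is a stack, and every countable cover splits it.

Let $\{U_\alpha\}$ be a locally finite cozero cover of $X_i$. Suppose that each $P\cap\pi_i^{-1}U_\alpha$ is covered by a family $\bigcup_k\mathcal B_{\alpha,k}$ of the above kind, with every $\mathcal B_{\alpha,k}$ locally finite. For each $k$, the sets
$$B\cap\pi_i^{-1}U_\alpha\qquad(\alpha\text{ arbitrary},\ B\in\mathcal B_{\alpha,k})$$
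form a locally finite family, and these families together cover $P$. Thus $\pi_i^{-1}\{U_\alpha\}$ splits $\mathcal L$.

By paracompactness and Lemma 2.1, $\Lambda_\sigma$ splits $\mathcal L$. But $\mathcal L$ contains no cozero box lying in a member of $\mathcal V$, a contradiction. □

For example, a product is λ-fine if each of its factors is either Čech-complete, or first countable, completely regular and partition-complete.

## 8. The necessity of condition (T).

We now reproduce the example of Section 5 from an arbitrary failure of (T) at a $G_\delta$ point.

**Lemma 8.1:** *Let the $X_i$ be paracompact, with uncountably many of them non-compact. Suppose that a finite subproduct $Z=X_F$ fails (T) at a $G_\delta$ point $z$.*

1) *Player I has a winning strategy in $\Gamma(X)$.*

2) *If $Z$ is perfectly normal, then $X$ has a binary cozero cover which is neither in $\Lambda$ nor rectangular.*

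**Proof.** Let $O$ and $(V_\xi:\xi<\omega_1)$ witness the failure of (T). Then $z\notin O$. Choose a continuous $\tau:Z\to[0,1]$ vanishing exactly at $z$. Choose also continuous functions $g_\xi:Z\to[0,1]$, equal to $1$ near $z$ and to $0$ outside $V_\xi$.

Take distinct indices $i_\xi$ ($\xi<\omega_1$) and $j_n$ ($n\in\mathbb N$) of non-compact factors, all outside $F$. A non-compact paracompact space is not pseudocompact. So these factors carry unbounded non-negative continuous functions $\varphi_\xi$ and $\psi_n$, respectively. We regard all these functions as defined on $X$.

Let $\theta:\mathbb R\to[0,1]$ be continuous, with $\theta(r)=1$ for $|r|\le1$ and $\theta(r)=0$ for $|r|\ge2$. On $\pi_F^{-1}O$, put
$$g=\prod_{\xi<\eta<\omega_1}\bigl(1-g_\xi\,g_\eta\,\theta(\varphi_\xi-\varphi_\eta)\bigr).$$
Locally only finitely many terms differ from $1$, so $g$ is continuous. For every $x\in X$ there are $\xi\ne\eta$ with $|\varphi_\xi(x)-\varphi_\eta(x)|<1$. Therefore:

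(α) Every point of $\pi_F^{-1}(z)$ has a neighbourhood on which $g$ vanishes wherever it is defined.

Let $E\subset I\setminus F$ be finite. Call $q\in X_E$ *admissible* if the numbers $\varphi_\xi(q)$ with $i_\xi\in E$ are pairwise at least $2$ apart. An admissible point can be extended admissibly to any further index outside $F$. If that index is not one of the $i_\xi$, the new value is arbitrary. Given $w\in O$, we can extend $q$ to the finitely many $i_\xi$ with $w\in V_\xi$. This proves:

(β) For every $w\in O$ and every admissible $q$, there is $x\in[q]$ with $\pi_Fx=w$ and $g(x)=1$.

Let $\mathcal L$ consist of the supersets of the sets $\pi_F^{-1}V\cap[q]$, where $V$ is a neighbourhood of $z$ and $q$ is admissible. By shrinking $V$ or extending $q$, we see that the inverse image of any open cover of a factor splits $\mathcal L$. So $\Lambda$ splits $\mathcal L$.

For 1), Player I keeps a decreasing sequence of open sets $P_n\in\mathcal L$ with $\tau<2^{-n}$ on $P_n$. He splits by the covers chosen by Player II, and plays $G_n=P_n\cap\{g>0\}$. These sets are non-empty by (β), since $z\in\overline O$. The intersection of their closures lies in $\pi_F^{-1}(z)$, so it is empty by (α).

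For 2), write $O=\{\rho>0\}$ with $\rho:Z\to[0,1]$ continuous. On $\{\tau>0\}$, define
$$h=\min\Bigl(1,\ \rho\sum_n\psi_n\max(0,2^{-n}-\tau)\Bigr).$$
The sum is locally finite there, so $h$ is continuous. Put $f=hg$ on $\pi_F^{-1}O$ and $f=0$ elsewhere. Then $f$ is continuous on $\pi_F^{-1}O$. It is continuous at the points of $\pi_F^{-1}(z)$ by (α). At the remaining points it is continuous because $h$ vanishes there and $0\le f\le h$ nearby.

Consider a generating member $\pi_F^{-1}V\cap[q]$ of $\mathcal L$. The function $f$ vanishes at its points over $z$. Choose $n$ with $j_n$ outside the domain of $q$, and choose $w\in O\cap V$ with $\tau(w)<2^{-n}$. Extend $q$ at $j_n$ so that
$$\rho(w)\,\psi_n(q)\,(2^{-n}-\tau(w))\ge1.$$
By (β), $f$ also takes the value $1$ on this set. Hence $\mathcal V=\{\{f<1\},\{f>0\}\}$ has no member in $\mathcal L$, and $\mathcal V\notin\Lambda$.

Finally, choose countable sets $N_\xi\subset X_{i_\xi}$ on which $\varphi_\xi$ is unbounded. Let $Y\subset X$ be the product of $\{z\}$, the $N_\xi$, and singletons in the other coordinates. As a product of separable spaces, $Y$ satisfies the countable chain condition. So a σ-locally finite cover of $X$ by open boxes has only countably many members meeting $Y$.

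Choose $x\in Y$ so that the numbers $\varphi_\xi(x)$ are pairwise at least $2$ apart for the countably many $i_\xi$ in the supports of those members. A box of the cover containing $x$ belongs to $\mathcal L$. Therefore the cover does not refine $\mathcal V$. □

Combining this lemma with Theorem 7.3 gives the characterization.

**Theorem 8.2:** *Let the $X_i$ be paracompact and σ-partition-complete, with perfectly normal finite subproducts. The following are equivalent:*

a) *either all finite subproducts satisfy (T), or all but countably many factors are compact;*

b) *every normal cover of $X$ is rectangular.*

*If the $X_i$ are partition-complete, with supercomplete uniformities $\mu_i$, these are also equivalent to:*

c) *every normal cover of $X$ belongs to $\lambda\Pi\mu_i$.* □

For classes closed under sums, perfect normality can be weakened.

**Corollary 8.3:** *Let $\mathcal K$ be a class, closed under sums, of paracompact partition-complete spaces whose points are $G_\delta$. All products of members of $\mathcal K$ are λ-fine if, and only if, all finite products of members of $\mathcal K$ satisfy (T).*

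**Proof.** Sufficiency is contained in Theorem 7.3. If a finite product fails (T), add to it $\omega_1$ factors which are infinite sums of members of $\mathcal K$. Then apply Lemma 8.1 and Corollary 6.2. □

## 9. Additional remarks.

Theorem 6.1 characterizes the products that remain λ-fine when countably many discrete factors are added. For an individual product, this is strictly stronger than being λ-fine.

To see this, give $\Sigma$ the discrete topology, and let $Z=(\mathbb N\times\beta\Sigma)\cup\{\infty\}$. The subspace $\mathbb N\times\beta\Sigma$ is open and has its usual topology. The basic neighbourhoods of $\infty$ are the clopen sets
$$\{\infty\}\cup\bigl(\{k:k\ge n\}\times\overline{\{s\in\Sigma:s\supset e\}}\bigr),\qquad n\in\mathbb N,\ e\in\Sigma.$$
The compact sets $\{k\}\times\beta\Sigma$, followed by $\{\infty\}$, form a left-open partition. Thus $Z$ is σ-compact and partition-complete. It fails (T) at the $G_\delta$ point $\infty$: take $O=\mathbb N\times\Sigma$ and the neighbourhoods with $n=0$ and $e=\{\xi\}$. By Lemma 8.1, Player I has a winning strategy on $Z\times\mathbb N^{\omega_1}$.

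On the other hand, Engelking [2] proved that if all finite subproducts are Lindelöf, then every continuous map from the product to a metric space depends on countably many coordinates. Together with Corollary 3.4, this shows that $Z\times\mathbb N^{\omega_1}$ is λ-fine.

So the factor $D^{\mathbb N}$ cannot be removed from Theorem 6.1, and perfect normality cannot be omitted from Theorem 8.2. We do not have an intrinsic criterion for a single product of partition-complete spaces when no further assumption is made on its finite subproducts.
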